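\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ass}[theo]{Assumption}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Alignment from large data in the kinetic midpoint model:\\ global dynamics on the circle and an explicit basin on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
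In the kinetic midpoint model, two colliding particles both adopt their mean direction. Degond, Frouvelle and Raoul showed that a solution starting close enough to a Dirac mass converges to a Dirac mass. On the circle, we determine the long-time behavior without any assumption on the initial measure: every solution converges exponentially fast, either to a Dirac mass or to the uniform measure, and the first case occurs for an open and dense set of data. The proof uses a maximum principle for the Fourier coefficients in place of a global Lyapunov functional. On spheres of any dimension, we show that alignment occurs as soon as the mean of the initial measure has length at least~$9/10$.
\end{abstract}

\section{Introduction}

A basic question about a model of collective motion is whether a disordered population ends up moving in a common direction. We study it for the Boltzmann-type model of Bertin, Droz and Gr\'egoire~\cite{BDG}, without noise and without space dependence. Each particle carries a unit vector, and a collision replaces the two vectors involved by their geodesic midpoint. The original model is set on the circle, and its derivation from a particle system is given in~\cite{CDW}.

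The closest earlier result is due to Degond, Frouvelle and Raoul~\cite{DFR}. They proved that there is a small, unspecified~$\eta>0$ such that every solution starting within Wasserstein distance~$\eta$ of a Dirac mass converges to a Dirac mass, at the optimal rate~$e^{-t/4}$. Their theorem holds on spheres and on a large class of Riemannian manifolds. They also observed that data supported in an open semicircle evolve as on the line, and their simulation on the circle shows alignment far outside these two regimes.

For related collision models, convergence has been obtained under conditions on the support: see Hittmeir, Kanzler, Manhart and Schmeiser~\cite{HKMS} for myxobacteria, and Bellachehab and Jakubowicz~\cite{BJ} for finitely many agents in positively curved spaces. In the presence of noise, Ben-Naim and Krapivsky~\cite{BK} and Carlen, Carvalho, Degond and Wennberg~\cite{CCDW} wrote the equation on the circle in Fourier variables, found that only the first mode can destabilize the uniform measure, and studied the equilibria which bifurcate from it. A complete description of the dynamics is available for a Fokker--Planck model of alignment~\cite{FL}, which has a free energy. For the midpoint model, to our knowledge, even the list of stationary states on the circle was not known.

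Our main result describes all solutions on the circle. Each of them converges either to a Dirac mass, at the rate~$e^{-t/4}$, or to the uniform measure, at an exponential rate with constants independent of the solution (Theorem~\ref{th-circle}). The second case is exceptional: the data which align form an open and dense set, and a segment joining a probability density to a Dirac mass contains at most finitely many data which do not align (Theorem~\ref{th-generic}). Generic alignment on products of circles follows. On the sphere~$\Sp^n$, we show that the theorem of~\cite{DFR} holds with~$\eta=1/\sqrt5$ for every~$n$ (Theorem~\ref{th-sphere}), and that every measure is at distance~$O(n^{-1/2})$ from data which align. We do not obtain the classification of all solutions on~$\Sp^n$ for~$n\ge2$, which remains open.

Two obstacles have to be dealt with. No global Lyapunov functional is known, and the midpoint is discontinuous at antipodal pairs, so that the mean direction is coupled to arbitrarily high frequencies. We replace the midpoint by a cubic polynomial, and bound the error in terms of the law of the distance between two particles. We then consider the set of all limit points of the solutions which do not align, and maximize suitable functionals over it. At a well-chosen maximizer the time derivative vanishes. This gives a closed system of inequalities on the Fourier coefficients, which forces them to be zero. The numerical verifications only involve evaluating explicit elementary expressions, and we give the values needed.

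The paper is organized as follows. Section~\ref{sec-model} introduces the model and recalls the local result. Section~\ref{sec-sphere} contains the estimates which hold in every dimension, and the explicit basin of attraction. The alternative on the circle is proved in Section~\ref{sec-circle}, and the genericity of alignment in Section~\ref{sec-generic}.

\section{The model and preliminary results}\label{sec-model}

\subsection{The model}

Let~$\Sp^n$ be the unit sphere of~$\mathbb{R}^{n+1}$, $n\ge1$, with its geodesic distance~$d$. We write~$\cP(\Sp^n)$ for the set of probability measures, $W_2$ for the quadratic Wasserstein distance, which metrizes weak convergence, and~$\|\cdot\|$ for the total variation norm. A point~$m\in\Sp^n$ is a \emph{midpoint} of~$x$ and~$y$ if~$m\cdot x=m\cdot y=\frac12|x+y|$. Thus~$m=(x+y)/|x+y|$ unless~$y=-x$, in which case any~$m$ orthogonal to~$x$ is a midpoint. The following assumption is in force throughout.

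\begin{ass}[Midpoint kernel]
$K(\cdot,x,y)$ is a probability measure, depending measurably and symmetrically on~$(x,y)$, and concentrated on the midpoints of~$x$ and~$y$.
\end{ass}

The kinetic equation is
\begin{equation}\label{eq-model}
\partial_t\rho=A(\rho,\rho)-\rho,\qquad A(\mu,\nu)=\iint K(\cdot,x,y)\,d\mu(x)\,d\nu(y).
\end{equation}

\subsection{Existence, uniqueness and local stability}

\begin{prop}\label{prop-flow}
For every~$\rho_0\in\cP(\Sp^n)$, equation~\eqref{eq-model} has a unique solution~$(\rho_t)_{t\ge0}$ in~$\cP(\Sp^n)$, and it is~$C^1$ in total variation. For fixed~$t$, the map~$\rho_0\mapsto\rho_t$ is the restriction of a real-analytic map on an open set of signed measures. It is continuous for~$W_2$ at every measure without atoms.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop-flow}]
Since~$\|A(\mu,\nu)\|\le\|\mu\|\|\nu\|$, equation~\eqref{eq-model} is a polynomial differential equation in the Banach space of signed measures. This gives uniqueness and analytic dependence. A global solution in~$\cP(\Sp^n)$ is given by the Wild sum~\cite{Wild}
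\begin{equation}\label{eq-wild}
\rho_t=\sum_{j\ge1}e^{-t}(1-e^{-t})^{j-1}Q_j,\qquad Q_1=\rho_0,\qquad Q_j=\frac1{j-1}\sum_{i=1}^{j-1}A(Q_i,Q_{j-i}).
\end{equation}
If~$\mu$ and~$\nu$ have no atoms, antipodal pairs are negligible for~$\mu\otimes\nu$, so~$A$ is weakly continuous at~$(\mu,\nu)$. Moreover~$A(\mu,\nu)$ has no atoms, because~$x$ and~$m$ determine~$y$. By induction, each~$Q_j$ is weakly continuous at any~$\rho_0$ without atoms, and so is~$\rho_t$.
\end{proof}

We will use the following result.

\begin{theo}[{\cite[Theorem~3.2]{DFR}}]\label{th-DFR}
There are~$C_1,\eta>0$ such that, if~$W_2(\rho_0,\delta_{x_0})<\eta$ for some~$x_0\in\Sp^n$, then~$W_2(\rho_t,\delta_{x_\infty})\le C_1W_2(\rho_0,\delta_{x_0})\,e^{-t/4}$ for some~$x_\infty\in\Sp^n$ and all~$t\ge0$.
\end{theo}

We denote by~$\cB$ the set of data~$\rho_0$ for which~$\rho_t$ converges to a Dirac mass, and by~$\cE$ its complement in~$\cP(\Sp^n)$. By Theorem~\ref{th-DFR}, $\rho_0\in\cB$ if and only if~$\rho_t$ comes within distance less than~$\eta$ of a Dirac mass at some time, and the convergence then takes place at the rate~$e^{-t/4}$. By Proposition~\ref{prop-flow}, $\cB$ is open in total variation, and it is a~$W_2$-neighborhood of each of its elements without atoms.

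\subsection{Collision laws}

We call \emph{collision law} the law of a triple~$(x,y,m)$ in which~$x$ and~$y$ are independent with a common law~$\rho$, and~$m$ is a midpoint of~$x$ and~$y$. Collision laws form a weakly compact set. We write~$\Gamma_\rho$ for the one in which~$m$ is drawn from~$K(\cdot,x,y)$. Given a collision law, with expectation~$\E$, we set
\[
J=\E x,\qquad r=|J|,\qquad \xi=J/r,\qquad M=\E[x\otimes x],\qquad v=\xi\cdot(\E m-J),
\]
where~$\xi$ is an arbitrary unit vector if~$r=0$. Along a solution, with the collision laws~$\Gamma_{\rho_t}$, we have~$\dot r=v$ whenever~$r>0$. Finally, let~$c=\cos(\frac12d(x,y))\in[0,1]$. For some unit vector~$m^\perp$ orthogonal to~$m$,
\begin{equation}\label{eq-frame}
x=c\,m+\sqrt{1-c^2}\,m^\perp,\qquad y=c\,m-\sqrt{1-c^2}\,m^\perp,\qquad 1-c^2=\tfrac12(1-x\cdot y).
\end{equation}

\section{An explicit basin of attraction on the sphere}\label{sec-sphere}

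The result of this section holds in every dimension.

\begin{theo}\label{th-sphere}
There is~$C>0$ with the following property. Let~$x_0\in\Sp^n$ and assume that~$|\int x\,d\rho_0|\ge9/10$, which is the case if~$W_2(\rho_0,\delta_{x_0})\le1/\sqrt5$. Then there is~$x_\infty\in\Sp^n$ such that
\[
W_2(\rho_t,\delta_{x_\infty})\le C\,W_2(\rho_0,\delta_{x_0})\,e^{-t/4}\qquad\text{for all }t\ge0.
\]
\end{theo}

\subsection{Moment estimates on collisions}

The products~$cm$ and~$c^3m$ are polynomials in~$x$ and~$y$. We therefore compare~$m$ with~$\frac12(3c-c^3)m$, using the classical Newton--Schulz approximation of the sign function. Define
\[
\varphi(c)=1-\frac{3c-c^3}2=\frac{(1-c)^2(2+c)}2,\qquad h(c)=\frac{\varphi(c)^2}{1-c^2}=\frac{(1-c)^3(2+c)^2}{4(1+c)},
\]
and~$G=\E[c\,\varphi(c)]$, $H=\E[h(c)]$. Since~$3c(1+c)^2\le8+4c$ and~$2+c\le2(1+c)^2$ on~$[0,1]$, we have
\begin{equation}\label{eq-poly}
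c\,\varphi(c)\ge\tfrac38c^2(1-c^2)^2,\qquad h(c)\le(1-c^2)^3.
\end{equation}

\begin{lem}\label{lem-key}
For every collision law, $\E[m\otimes m]\le\frac12(1+r^2)\,\mathrm{Id}$, and
\begin{equation}\label{eq-key}
v\ge\frac r4(1-\xi\cdot M\xi)+G-(1-r)\sqrt{H/2}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem-key}]
Let~$p$ be a unit vector. From~\eqref{eq-frame} and~$(m^\perp\cdot p)^2\le1-(m\cdot p)^2$, we get
\begin{equation}\label{eq-geom}
(m\cdot p)^2\le(x\cdot p)(y\cdot p)+1-c^2,\qquad (c-m\cdot p)^2\le(1-x\cdot p)(1-y\cdot p).
\end{equation}
The first inequality gives~$\E(m\cdot p)^2\le r^2+\frac12(1-r^2)$, which is the first claim.

Next, $1=c+\frac12c(1-c^2)+\varphi(c)$ and~$cm=\frac12(x+y)$, so
\begin{equation}\label{eq-dJ}
\E m-J=\tfrac14(J-MJ)+\E[\varphi(c)m].
\end{equation}
Hence~$v=\frac r4(1-\xi\cdot M\xi)+G-\E[\varphi(c)(c-m\cdot\xi)]$. By~\eqref{eq-geom} and independence,
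\begin{align*}
\E[(1-c^2)(c-m\cdot\xi)^2]&\le\tfrac12\E[(1-x\cdot y)(1-x\cdot\xi)(1-y\cdot\xi)]\\
&=\tfrac12(1-r)^2-\tfrac12\big|\E[(1-x\cdot\xi)x]\big|^2\le\tfrac12(1-r)^2.
\end{align*}
As~$\varphi^2=(1-c^2)h$, the Cauchy--Schwarz inequality gives~\eqref{eq-key}.
\end{proof}

\begin{lem}\label{lem-large}
If~$r\ge6/7$ and~$M\le\frac12(1+z)\,\mathrm{Id}$ for some~$z\in[0,1]$, then
\[
v\ge\tfrac1{400}(1-r^2)-\tfrac3{20}(z-r^2)_+.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem-large}]
Increasing~$z$ if necessary, we write~$z=r^2+\theta(1-r^2)$ with~$\theta\in[0,1]$, so that~$z^2\le r^4+\theta(1-r^4)$. The eigenvalues of~$M$ lie in~$[0,\frac12(1+z)]$ and have sum~$1$, so~$\E(x\cdot y)^2=\operatorname{tr}M^2\le\frac12(1+z^2)$. Therefore
\[
H\le\E(1-c^2)^2\le\frac{3-4r^2+z^2}8\le\frac{1-r^2}8\big[3-r^2+\theta(1+r^2)\big]\le\frac{1-r^2}8\cdot\frac{111+85\theta}{49}.
\]
We insert this in~\eqref{eq-key}, with~$G\ge0$ and~$\frac{1-r}{1+r}\le\frac1{13}$, and obtain
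\[
v\ge\frac{1-r^2}{28}\Big[3(1-\theta)-\sqrt{(111+85\theta)/13}\Big].
\]
The square root lies below its tangent at~$\theta=0$, hence below~$2.93+1.2\,\theta$. The result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th-sphere}}

\begin{proof}[Proof of Theorem~\ref{th-sphere}]
For every~$p\in\Sp^n$ we have~$\frac2{\pi^2}W_2(\rho,\delta_p)^2\le1-J\cdot p\le\frac12W_2(\rho,\delta_p)^2$. This justifies the value~$1/\sqrt5$, and shows that~$\varepsilon:=1-r(0)^2\le W_2(\rho_0,\delta_{x_0})^2$. Also~$\varepsilon\le0.19$.

Let~$z$ solve~$\dot z=r^2-z$ with~$z(0)=1$. Since~$\dot M=\E[m\otimes m]-M$, Lemma~\ref{lem-key} gives~$M\le\frac12(1+z)\,\mathrm{Id}$ at all times. As long as~$r\ge6/7$, Lemma~\ref{lem-large} yields
\[
\frac d{dt}(z-r^2)\le-(z-r^2)+\tfrac3{10}(z-r^2)_+.
\]
Thus~$(z-r^2)_+\le\varepsilon e^{-7t/10}$, and then~$r(t)\ge0.9-\frac3{14}\varepsilon>0.859>6/7$. These bounds therefore hold for all times. Lemma~\ref{lem-large} now gives~$1-r(t)\le C\varepsilon e^{-t/400}$, so that
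\[
W_2(\rho_t,\delta_{\xi(t)})\le C\sqrt\varepsilon\,e^{-t/800}.
\]
This is less than~$\eta$ at a time~$T$ independent of~$\rho_0$. Theorem~\ref{th-DFR} gives the claim for~$t\ge T$, together with~$d(x_\infty,\xi(T))\le C\sqrt\varepsilon$. Finally, $|\dot J|=|\E[(1-c)m]|\le\E(1-c^2)\le1-r$, so~$d(\xi(t),\xi(T))\le C\varepsilon$. This gives the claim for~$t\le T$.
\end{proof}

\begin{cor}
The set~$\cB$ contains every measure which gives full mass to an open hemisphere. Every~$\rho\in\cP(\Sp^n)$ is at~$W_2$-distance at most~$\pi/(2\sqrt{n+1})$ from~$\cB$.
\end{cor}

\begin{proof}
If~$\rho_0$ gives full mass to~$\{x\cdot p>0\}$, so does~$\rho_t$, by~\eqref{eq-wild}. Then~\eqref{eq-dJ} gives
\[
\frac d{dt}J\cdot p\ge\tfrac14\E[(x\cdot p)(1-x\cdot J)]\ge\tfrac14(1-r)\,J\cdot p.
\]
Since~$0<J\cdot p\le1$, the value~$r$ cannot stay below~$9/10$. For the second claim, choose a unit vector~$p$ with~$p\cdot Mp\le1/(n+1)$. The distance from~$x$ to the hemisphere centered at~$p$ is at most~$\frac\pi2|x\cdot p|$.
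\end{proof}

\section{Global dynamics on the circle}\label{sec-circle}

From now on~$n=1$, and~$\sigma$ is the uniform probability measure on~$\Sp^1\subset\mathbb{C}$. It is stationary, by rotation invariance. Our main result is the following.

\begin{theo}\label{th-circle}
There are~$C,\gamma>0$ such that, for every~$\rho_0\in\cP(\Sp^1)$, exactly one of the following holds:
\begin{itemize}
\item there is~$x_\infty\in\Sp^1$ such that~$W_2(\rho_t,\delta_{x_\infty})=O(e^{-t/4})$ as~$t\to\infty$;
\item $W_2(\rho_t,\sigma)\le Ce^{-\gamma t}$ for all~$t\ge0$.
\end{itemize}
In particular, the only stationary states are~$\sigma$ and the Dirac masses.
\end{theo}

\begin{rem}
It was left open in~\cite{DFR} whether the energy~$\iint d(x,y)^2\,d\rho(x)\,d\rho(y)$ always decreases. It does not. By symmetry, the datum~$(1+\cos3\theta)\sigma$ falls in the second case, and its energy goes from~$\frac{\pi^2}3-\frac19$ to~$\frac{\pi^2}3$.
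\end{rem}

We have to show that the second case holds for every~$\rho_0\in\cE$.

\subsection{Estimates in Fourier variables}

For a collision law, set~$a_k=\E x^k$, $\hat a_k=\E m^k$ and~$q_k=|a_k|^2=\E\cos(k\,d(x,y))$. Then~$r=|a_1|$, the eigenvalues of~$M$ are~$\frac12(1\pm|a_2|)$, and~$\dot a_k=\hat a_k-a_k$ along solutions. We write~$x=me^{iu}$ and~$y=me^{-iu}$ with~$|u|\le\pi/2$, so that~$c=\cos u$ and~$m^2=xy$. For~$j,l\ge0$, this gives
\begin{equation}\label{eq-fourier}
\hat a_{2j}=a_j^2,\qquad \E\big[m^{2j+1}\cos(2l+1)u\big]=a_{j-l}\,a_{j+1+l}.
\end{equation}
We recall the standard estimate for the Fourier series of a square wave:
\begin{equation}\label{eq-square}
\Big|1-\frac4\pi\sum_{0\le l<N}\frac{(-1)^l}{2l+1}\cos(2l+1)u\Big|\le\frac C{1+N\cos u},\qquad |u|\le\frac\pi2.
\end{equation}
When~$\rho$ has no atoms, $\cos u>0$ almost surely, and we recover the system of~\cite{BK,CCDW}:
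\begin{equation}\label{eq-series}
\hat a_{2j+1}=\frac4\pi\sum_{l\ge0}\frac{(-1)^l}{2l+1}\,a_{j-l}\,a_{j+1+l}.
\end{equation}
The part of~$\hat a_k$ which is linear (the term~$l=j$ above) is~$\lambda_ka_k$, where~$\lambda_k=\frac{4}{\pi k}\sin\frac{k\pi}2$. Note that~$\lambda_1=4/\pi>1$, while~$\lambda_k\le\lambda_5=\frac4{5\pi}$ for~$k\ge2$.

The series~\eqref{eq-series} is only useful once some decay of the~$a_k$ is known. Until then we rely on the next two lemmas. Let~$p_k=\frac4{\pi(4k^2-1)}$. Writing~$d$ for~$d(x,y)$, we have
\[
c=\frac2\pi-\sum_{k\ge1}(-1)^kp_k\cos kd,
\]
and the values at~$d=0$ and~$d=\pi$ give~$\sum_{l\ge1}p_{2l}=\frac2\pi-\frac12$.

\begin{lem}\label{lem-GH}
For every collision law,
\begin{align}
H&\le0.1679-0.2849\,r^2+0.1814\,q_2+3\sum_{k\ge4\text{ even}}p_kq_k,\label{eq-H}\\
v&\ge\frac r8(1-|a_2|)-\frac5{16}(1-r)^2+0.0069+0.038\,r^2-0.095\,q_2\nonumber\\
&\qquad+1.4\sum_{k\ge3\text{ odd}}p_kq_k-2.2\sum_{k\ge4\text{ even}}p_kq_k.\label{eq-v}
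\end{align}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem-GH}]
Write~$\frac2{1+c}=\frac4\pi+\sum_{k\ge1}(-1)^k\tau_k\cos kd$. We have
\[
c=\frac2\pi\int_0^\infty\Big(1-\frac{s^2}{s^2+c^2}\Big)ds,\qquad \frac2{1+c}=\frac4\pi\int_0^\infty\frac{s^2}{s^2+c^2}\,\frac{ds}{1+s^2}.
\]
As a function of~$d$, $s^2/(s^2+c^2)$ is a positive multiple of a Poisson kernel centered at~$\pi$, so its~$k$-th Fourier coefficient has the sign~$(-1)^k$. Comparing the two formulas, we get~$0\le\tau_k\le2p_k$. The first two Fourier coefficients of the identity~$(1-\cos d)\frac2{1+c}=4(1-c)$ give~$\tau_1=8-\frac{24}\pi$ and~$\tau_2=\frac{152}{3\pi}-16$. Now
\[
c\,\varphi(c)=c-\tfrac9{16}-\tfrac12\cos d+\tfrac1{16}\cos2d,\qquad h(c)=\tfrac2{1+c}-c-\tfrac{15}{32}+\tfrac12\cos d-\tfrac1{32}\cos2d.
\]
Taking expectations, and rounding the coefficients to five decimals, we find
\begin{align*}
G&=0.07412-0.07559\,q_1-0.02238\,q_2-\sum_{k\ge3}(-1)^kp_kq_k,\\
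H&=0.16787-0.28498\,q_1+0.18133\,q_2+\sum_{k\ge3}(-1)^k(p_k+\tau_k)q_k.
\end{align*}
This gives~\eqref{eq-H}. Estimate~\eqref{eq-v} follows from~\eqref{eq-key} and~$(1-r)\sqrt{H/2}\le\frac25H+\frac5{16}(1-r)^2$.
\end{proof}

\begin{lem}\label{lem-odd}
For every collision law and every~$k=2j+1\ge3$,
\[
\Big|\hat a_k-\frac98a_ja_{j+1}+\frac18a_{j-1}a_{j+2}\Big|\le\frac19\big(1-r^2+q_k+|a_{k-1}a_{k+1}|\big)+\frac9{16}H.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem-odd}]
Since~$\varphi(c)=1-\frac98\cos u+\frac18\cos3u$, the left-hand side equals~$\E[\varphi(c)\Re(\zeta m^k)]$ for some~$\zeta$ of modulus~$1$, by~\eqref{eq-fourier}. Moreover
\[
\E\big[(1-c^2)(\Re\zeta m^k)^2\big]=\tfrac14\E\big[(1-\Re x\bar y)(1+\Re\zeta^2x^ky^k)\big]=\tfrac14\big[1-r^2+\Re\zeta^2(a_k^2-a_{k-1}a_{k+1})\big].
\]
We conclude with the Cauchy--Schwarz inequality and~$\frac12\sqrt{XH}\le\frac19X+\frac9{16}H$.
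\end{proof}

\subsection{A maximum principle}

We treat all the solutions which do not align at once. Let
\[
\Omega=\bigcap_{T\ge0}\overline{\{\Gamma_{\rho_t}\,;\ \rho_0\in\cE,\ t\ge T\}},\qquad b_k=\max_\Omega|a_k|,\qquad R=b_1.
\]
The set~$\Omega$ is a nonempty compact set of collision laws, and~$R\le9/10$ by Theorem~\ref{th-sphere}. Our aim is to prove that~$b_k=0$ for all~$k\ge1$.

We consider functionals~$\Phi=w_0r+\sum_{k\ge1}w_kq_k$, with real summable weights. The time derivative of~$\Phi$ along a solution is given by
\[
D\Phi=w_0v+2\sum_{k\ge1}w_k\Re\big[\bar a_k(\hat a_k-a_k)\big].
\]
This is a continuous function of the collision law, on~$\{r>0\}$ if~$w_0\ne0$. The next lemma is a version of the fluctuation lemma of Hirsch, Hanisch and Gabriel~\cite{HHG}.

\begin{lem}\label{lem-max}
Assume that~$w_0=0$, or that~$r>0$ at every maximizer of~$\Phi$ on~$\Omega$. Then~$D\Phi=0$ at some maximizer of~$\Phi$ on~$\Omega$.
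\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem-max}]
By compactness, $\Phi^*:=\max_\Omega\Phi$ is the limit, as~$T\to\infty$, of the supremum of~$\Phi(\rho_t)$ over~$\rho_0\in\cE$ and~$t\ge T$. So there are solutions~$\rho^j$ starting in~$\cE$, times~$s_j\to\infty$ and positive numbers~$\varepsilon_j\to0$ such that
\[
\Phi(\rho^j_{s_j})\ge\Phi^*-\varepsilon_j,\qquad \Phi(\rho^j_t)\le\Phi^*+\varepsilon_j\quad\text{for }|t-s_j|\le1.
\]
On this interval, $\Phi(\rho^j_t)-3\varepsilon_j(t-s_j)^2$ is maximal at an interior point~$t_j$. Along a subsequence, the collision laws at times~$t_j$ converge to a maximizer of~$\Phi$ on~$\Omega$, and they satisfy~$|D\Phi|\le6\varepsilon_j$ for~$j$ large.
\end{proof}

With~$\Phi=q_k$, we see that if~$b_k>0$ there is a point of~$\Omega$ at which
\begin{equation}\label{eq-crit}
|a_k|=b_k=\Re(\zeta\hat a_k),\qquad\text{where }\zeta=\bar a_k/|a_k|.
\end{equation}
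For~$k=1$ this means~$r=R$ and~$v=0$. For even indices, \eqref{eq-fourier} gives
\begin{equation}\label{eq-double}
b_{2k}\le b_k^2,
\end{equation}
which we will use repeatedly. In particular~$b_2\le R^2$, $b_4\le R^4$ and~$b_8\le R^8$.

\subsection{A first bound on the mean}

\begin{prop}\label{prop-069}
We have~$R<0.69$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop-069}]
We first show that~$R<0.81$. Suppose not, and take a point of~$\Omega$ where~$r=R$ and~$v=0$. Lemma~\ref{lem-large}, with~$z=R^2$, shows that~$R<6/7$. By~\eqref{eq-poly},
\[
G\ge\tfrac3{256}(2-q_1-2q_2+q_3),\qquad H\le\tfrac1{32}(10-15q_1+6q_2-q_3).
\]
We use~\eqref{eq-key}, with~$(1-r)\sqrt{H/2}\le\frac15H+\frac58(1-r)^2$ and~$q_3\ge0$, and get
\[
0\ge\frac R8(1-R^2)-\frac58(1-R)^2+\frac{3(2-R^2-2R^4)}{256}-\frac{10-15R^2+6R^4}{160}.
\]
The right-hand side is concave in~$R$. It exceeds~$0.0007$ at~$0.81$ and~$0.003$ at~$6/7$, a contradiction.

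To go further, we must control the even modes in~\eqref{eq-v}. They are created from the odd modes, which appear there with the good sign. This suggests the functional
\[
F=r-\frac15\sum_{l\ge1}\frac{q_{2l}}{l^2},\qquad\text{for which}\qquad DF\ge v+\frac25\sum_{l\ge1}\frac{q_{2l}-q_l|a_{2l}|}{l^2}.
\]
We bound~$v$ by~\eqref{eq-v}, and for~$l\ge3$ we use~$q_l|a_{2l}|\le\frac14q_{2l}+q_l^2$. Since~$q_l^2\le q_l$, the total coefficient of~$q_k$ is then at least
\[
1.4\,p_k-\frac{0.4}{k^2}>0\quad(k\ge3\text{ odd}),\qquad \frac{1.2-0.4}{k^2}-2.2\,p_k>0\quad(k\ge6\text{ even}).
\]
On~$\Omega$ we have~$q_2\le0.81^4$ and~$q_4\le0.81^8$, so the terms involving~$a_4$ satisfy
\[
(0.1-2.2\,p_4-0.025\,q_4)q_4-0.1\,q_2|a_4|\ge0.05\,q_4-0.1\,q_2|a_4|\ge-0.05\,q_2^2\ge-0.022\,q_2.
\]
With~$z=|a_2|$, we obtain on~$\Omega$
\[
DF\ge g(r,z):=\frac r8-\frac5{16}(1-r)^2+0.0069+0.038\,r^2-\Big(\frac r8+\frac{2r^2}5\Big)z+0.283\,z^2.
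\]

Suppose that~$\max_\Omega F\ge0.578$. At the maximizer given by Lemma~\ref{lem-max}, we have~$g(r,z)\le0$ and~$0.578+\frac15z^2\le r<0.81$. The function
\[
\min_{z\in\mathbb{R}}g(r,z)=g(r,0)-\frac{(r/8+2r^2/5)^2}{1.132}
\]
is concave in~$r$, and exceeds~$0.001$ at~$0.59$ and~$0.004$ at~$0.81$. Hence~$r<0.59$, and so~$z\le\frac14$. On~$[0.578,0.59]\times[0,\frac14]$, the function~$g$ increases with~$r$ and decreases with~$z$, and~$g(0.578,\frac14)>0.002$. This is a contradiction.

Thus~$F<0.578$ on~$\Omega$. We bound~$q_{2l}$ by~\eqref{eq-double} when~$l$ is a power of~$2$, and by~$1$ otherwise. Since~$\frac15(\frac{\pi^2}6-\frac43)<0.0624$, we get
\[
R<0.6404+\frac{R^4}5+\frac{R^8}{15}.
\]
The right-hand side is convex. It is less than~$0.6892$ at~$0.69$ and less than~$0.74$ at~$0.81$. Therefore~$R\notin[0.69,0.81]$.
\end{proof}

\subsection{Bounds on the higher modes}

Lemma~\ref{lem-odd} controls each odd mode by modes of about half its frequency. This allows an induction on the frequency, which needs no regularity of the solutions.

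\begin{prop}\label{prop-modes}
We have~$R\le0.585$, $b_3\le0.33$, and~$b_k\le0.37$ for all~$k\ge2$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop-modes}]
Suppose we know that~$R\le\bar R$, where~$\bar R\in[0.5,0.69]$, and that~$b_k\le\bar\beta$ for all~$k\ge3$. Since~$\frac2\pi-\frac12-p_2-p_4-p_8<0.0266$, we have on~$\Omega$
\begin{equation}\label{eq-tail}
\sum_{k\ge4\text{ even}}p_kq_k\le p_4R^8+p_8R^{16}+0.0266\,\bar\beta^4\le0.0205\,R^8+0.0266\,\bar\beta^4.
\end{equation}
We explain how to improve each of the two bounds, and then iterate.

\emph{Improving~$\bar R$.} If~$R>0$, then~\eqref{eq-v}, \eqref{eq-crit} and~\eqref{eq-tail} give
\begin{equation}\label{eq-psi}
\psi(R):=\frac R8(1-R^2)-\frac5{16}(1-R)^2+0.0069+0.038\,R^2-0.095\,R^4-0.046\,R^8\le0.06\,\bar\beta^4.
\end{equation}
The function~$\psi$ is concave, with~$\psi(0.585)>0.0024$, $\psi(0.62)>0.009$ and~$\psi(0.69)>0.016$. On the other hand, $0.06\cdot0.59^4<0.0073$ and~$0.06\cdot0.42^4<0.0019$. Hence
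\begin{equation}\label{eq-improve}
\bar\beta=0.59\ \Longrightarrow\ R\le0.62,\qquad\qquad \bar\beta=0.42\ \Longrightarrow\ R\le0.585.
\end{equation}

\emph{Improving~$\bar\beta$.} Let~$\varepsilon\ge0.206+0.11\,\bar R^4+0.045\,\bar\beta^4$. By~\eqref{eq-H} and~\eqref{eq-tail}, the right-hand side in Lemma~\ref{lem-odd} is at most
\[
\varepsilon-0.27\,r^2+\tfrac19(b_k^2+b_{k-1}b_{k+1})
\]
on~$\Omega$. Set~$\chi(b)=b-\frac19b^2$, which is increasing on~$[0,1]$. Let~$\beta_3,\beta\in[0,1]$ satisfy~$\max(\bar R^2,\beta_3)\le\beta\le2\beta_3$ and
\begin{align*}
U_1&:=\varepsilon+\tfrac98\bar R^3-0.27\,\bar R^2+\tfrac19\bar R^6\le\chi(\beta_3)+\tfrac18\beta_3,\\
U_2&:=\varepsilon+0.001+\tfrac98\bar R^2\beta_3+\tfrac19\bar R^4\beta_3^2\le\chi(\beta),\\
U_3&:=\varepsilon+\tfrac54\beta^3+\tfrac19\beta^4\le\chi(\beta).
\end{align*}
We claim that~$b_3\le\beta_3$ and~$b_k\le\beta$ for all~$k\ge2$. We argue by induction on~$k$. Even indices are covered by~\eqref{eq-double}. For odd~$k$ with~$b_k>0$, we apply Lemma~\ref{lem-odd} at the point~\eqref{eq-crit}.
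\begin{itemize}
\item For~$k=3$, we have~$\zeta a_0a_3=b_3$, and~$\frac98\bar R^2r-0.27r^2$ increases on~$[0,\bar R]$. Hence~$\chi(b_3)+\frac18b_3\le U_1$.
\item For~$k=5$, we use~$\frac18\bar R^4r-0.27r^2\le0.001$, and get~$\chi(b_5)\le U_2$.
\item For~$k=7$, we get~$\chi(b_7)\le\varepsilon+\frac98\bar R^4\beta_3+\frac18\bar R^2\beta+\frac19\bar R^8\beta_3^2$. This is at most~$U_2$, because~$\bar R^2\le\frac12$ and~$\beta\le2\beta_3$.
\item For~$k=2j+1\ge9$, the indices~$j-1,\dots,j+2$ lie in~$[3,k-1]$. Each of the products~$b_jb_{j+1}$ and~$b_{j-1}b_{j+2}$ has one even index, so it is at most~$\beta^3$. Also~$b_{k-1}b_{k+1}\le b_j^2b_{j+1}^2\le\beta^4$. Hence~$\chi(b_k)\le U_3$.
\end{itemize}
This proves the claim.

\emph{Iteration.} The conditions of the claim hold in each row of the following table, where the~$U_i$ are rounded up and the columns involving~$\chi$ are rounded down.
\[
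\begin{array}{ccc|cc|cc|ccc}
\bar R&\bar\beta&\varepsilon&\beta_3&\beta&U_1&\chi(\beta_3)+\beta_3/8&U_2&U_3&\chi(\beta)\\\hline
0.69&1&0.276&0.496&0.59&0.5291&0.5306&0.5489&0.5462&0.5513\\
0.62&0.59&0.228&0.37&0.42&0.3987&0.4010&0.3913&0.3241&0.4004\\
0.585&0.42&0.221&0.33&0.37&0.3583&0.3591&0.3505&0.2864&0.3547
\end{array}
\]
The first row applies by Proposition~\ref{prop-069}. Each following row applies thanks to the previous one and to~\eqref{eq-improve}. The last row is the statement.
\end{proof}

These bounds are small enough to make the Fourier coefficients square summable on~$\Omega$.

\begin{lem}\label{lem-l2}
On~$\Omega$ we have~$\sum_{k\ge2\text{ even}}q_k\le S$ and~$\sum_{k\ge1\text{ odd}}q_k\le\frac12+S$, with~$S=0.2$. If~$R\le0.37$, this holds with~$S=0.0943$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem-l2}]
Fix~$s\in(0,1)$. With sums over~$k\ge1$, let
\[
O_s=\max_\Omega\sum_{k\text{ odd}}s^kq_k,\qquad P_s=\max_\Omega\sum_{k\text{ even}}s^kq_k,\qquad S_s=\max_\Omega\sum_ks^kq_k^2.
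\]
By~\eqref{eq-fourier}, $\sum_{k\text{ even}}s^k|\hat a_k|^2\le S_s$ on~$\Omega$. The positivity of the Poisson kernel, applied to two independent copies of~$m$, gives~$1+2\sum_k(-s)^k|\hat a_k|^2\ge0$. Hence~$\sum_{k\text{ odd}}s^k|\hat a_k|^2\le\frac12+S_s$ on~$\Omega$.

By Lemma~\ref{lem-max}, there is a point of~$\Omega$ where
\[
O_s=\sum_{k\text{ odd}}s^kq_k=\sum_{k\text{ odd}}s^k\Re(\bar a_k\hat a_k).
\]
The Cauchy--Schwarz inequality gives~$O_s\le\frac12+S_s$. In the same way, $P_s\le S_s$. With~$\beta=0.37$, Proposition~\ref{prop-modes} gives~$S_s\le R^2(R^2-\beta^2)_++\beta^2(O_s+P_s)$, so that
\[
S_s\le\frac{R^2(R^2-\beta^2)_++\beta^2/2}{1-2\beta^2}.
\]
This is less than~$0.2$ for~$R\le0.585$, and less than~$0.0943$ for~$R\le0.37$. We let~$s\to1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-circle}}

We first identify~$\Omega$, and then obtain the rate.

\begin{prop}\label{prop-zero}
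For every~$k\ge1$ we have~$b_k=0$. Equivalently, $\sup_{\rho_0\in\cE}|a_k(\rho_t)|\to0$ as~$t\to\infty$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop-zero}]
By Lemma~\ref{lem-l2}, the law of~$x$ has an~$L^2$ density at every point of~$\Omega$, so~\eqref{eq-series} holds there. Let~$\beta=0.37$. For~$k=1$, \eqref{eq-crit} and Proposition~\ref{prop-modes} give, at some point of~$\Omega$,
\[
\Big(1-\frac\pi4\Big)R\le\frac{R^3}3+0.33\Big(\frac{R^2}5+\frac{R^4}7\Big)+\frac{\beta R^4}9+\sum_{l\ge3}|a_{2l}|\Big(\frac{|a_{2l-1}|}{4l-1}+\frac{|a_{2l+1}|}{4l+1}\Big).
\]
We split the last sum according to the parity of~$l$. We have~$|a_{2l}|\le\beta^2$ for odd~$l$ and~$|a_{2l}|\le\beta^4$ for even~$l$. In each part the indices~$2l\pm1$ are distinct. Moreover
\[
\sum_{l\ge3\text{ odd}}\Big(\frac1{(4l-1)^2}+\frac1{(4l+1)^2}\Big)=\frac{\pi^2}{64\sin^2(3\pi/8)}-\frac19-\frac1{25}<0.03,
\]
and the corresponding sum over even~$l\ge4$ is smaller. By the Cauchy--Schwarz inequality and Lemma~\ref{lem-l2}, the two parts add up to at most~$(\beta^2+\beta^4)\sqrt{0.03\cdot0.7}<0.023$. Thus
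\[
0.2146\,R-0.066\,R^2-\tfrac13R^3-0.089\,R^4-0.023\le0.
\]
The left-hand side is concave, and exceeds~$0.02$ at~$0.37$ and~$0.002$ at~$0.585$. Hence~$R<0.37$, and Lemma~\ref{lem-l2} holds with~$\sqrt{2S}<0.435$.

Let~$b$ be the supremum of the~$b_k$ over odd~$k$. In~\eqref{eq-series}, each term with~$l\ne j$ has one odd index and one nonzero even index, and each nonzero even integer occurs exactly once. By~\eqref{eq-crit} and the Cauchy--Schwarz inequality, for odd~$k$,
\[
\frac\pi4|1-\lambda_k|\,b_k\le0.435\Big(\frac{\pi^2}8-\frac1{k^2}\Big)^{1/2}b.
\]
This gives~$b_1\le0.99\,b$, and~$b_k\le0.83\,b$ for~$k\ge3$. So~$b=0$, and~\eqref{eq-double} takes care of the even indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-circle}]
We first show that there is~$\delta_0\in(0,\frac12)$ with the following property. If~$0<\delta\le\delta_0$, $L\ge8\delta^{-2}$, and a collision law satisfies~$|a_k|\le\delta$ for~$1\le k\le L$, then
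\begin{equation}\label{eq-lin}
|\hat a_k-\lambda_ka_k|\le\delta/10\qquad\text{for }1\le k\le3L/2.
\end{equation}
For even~$k$ this follows from~\eqref{eq-fourier}. For~$k=2j+1$, let~$N=\lceil\delta^{-2}\rceil\le L/4$. The law of~$x\bar y$ has Fourier coefficients~$q_k$. Testing it against the Fej\'er kernel of order~$N$, we see that it gives mass at most~$C(1+N\delta^2)/N\le C'/N$ to each arc of length~$2\pi/N$. As~$c=\frac12|1+x\bar y|$, it follows that~$\E[(1+Nc)^{-1}]\le CN^{-1}\log N$.

We now multiply the function estimated in~\eqref{eq-square} by~$m^k$, and use~\eqref{eq-fourier}. The terms with~$l<N$ and~$l\ne j$ have nonzero indices of size at most~$L$, and contribute at most~$C\delta^2\log N$. The term~$l=j$ is~$\lambda_ka_k$, and if~$j\ge N$ then~$|\lambda_k|\le1/N$. The left-hand side of~\eqref{eq-lin} is thus~$O(\delta^2\log(1/\delta))$, which proves~\eqref{eq-lin}.

Let us say that~$\mathbf P(\delta,L,T)$ holds if~$|a_k(\rho_t)|\le\delta$ for all~$\rho_0\in\cE$, $1\le k\le L$ and~$t\ge T$. Assume this, with~$\delta\le\delta_0$ and~$L\ge8\delta^{-2}$. Then~$|\dot a_k-(\lambda_k-1)a_k|\le\delta/10$ for~$t\ge T$ and~$1\le k\le3L/2$. Since~$a_1$ stays bounded and~$\lambda_1-1>\frac14$, this forces~$|a_1|\le\delta/2$ for~$t\ge T$. For~$2\le k\le3L/2$ we have~$\lambda_k-1<-\frac12$, so
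\[
|a_k(\rho_{T+s})|\le e^{-s/2}|a_k(\rho_T)|+\delta/5.
\]
Consequently, both~$\mathbf P\big(\delta,\frac32L,T+2\log\frac2\delta\big)$ and~$\mathbf P\big(\frac12\delta,L,T+3\big)$ hold.

By Proposition~\ref{prop-zero}, $\mathbf P(\delta_0,8\delta_0^{-2},T_0)$ holds for some~$T_0$. Let~$\delta=2^{-j}\delta_0$. We apply the first implication~$4j$ times, and then the second one~$j$ times. This gives~$\mathbf P(\delta,8\delta^{-2},T_0+C_0j)$, with~$C_0$ independent of~$j$. By duality with Lipschitz functions and Parseval's identity, for~$\rho_0\in\cE$ and~$t\ge T_0+C_0j$,
\[
W_2(\rho_t,\sigma)^2\le\pi\,W_1(\rho_t,\sigma)\le C\Big(\sum_{k\ge1}\frac{q_k}{k^2}\Big)^{1/2}\le C\,2^{-j}.
\]
This is the second case of the theorem. For~$\rho_0\in\cB$, the first case holds by Theorem~\ref{th-DFR}.
\end{proof}

\section{Genericity of alignment}\label{sec-generic}

It remains to show that~$\cE$ is small. We call a measure on~$\Sp^1$ \emph{nonsingular} if its absolutely continuous part is not zero, and we set~$\omega=1-\lambda_5=1-\frac4{5\pi}$.

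\begin{theo}\label{th-generic}
On the circle, the following statements hold.
\begin{enumerate}
\item[(i)] If~$\rho_0\in\cE$ is nonsingular, then~$\|\rho_t-\sigma\|=O(e^{-\omega t})$. In a total variation neighborhood of~$\rho_0$, the set~$\cE$ is the zero set of a real-analytic map with values in~$\mathbb{R}^2$.
\item[(ii)] If~$\mu\in\cP(\Sp^1)$ is nonsingular and~$\nu\in\cB$, then~$(1-s)\mu+s\nu\in\cB$ for all but finitely many~$s\in[0,1]$.
\item[(iii)] The set~$\cB$ is open and dense in total variation, and contains a set which is open and dense for~$W_2$.
\end{enumerate}
\end{theo}

\subsection{Convergence in total variation}

The first step is a minorization argument in the spirit of Doeblin.

\begin{lem}\label{lem-TV}
If~$\rho_0\in\cE$ is nonsingular, then~$\|\rho_t-\sigma\|\to0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem-TV}]
For a bounded function~$f$, the density of~$A(f\sigma,\rho)$ with respect to~$\sigma$ is
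\begin{equation}\label{eq-density}
m\mapsto2\int_{D_m}f(m^2\bar y)\,d\rho(y),
\end{equation}
where~$D_m$ is the open half circle centered at~$m$. We have~$\rho_0\ge f\sigma$ for some nonzero bounded~$f\ge0$ supported in a short arc. The density of~$A(f\sigma,f\sigma)$ is a rescaled convolution, so it is continuous. By~\eqref{eq-wild}, there are then an arc~$I$ and~$\kappa>0$ such that~$\rho_t\ge\kappa e^{-t}\mathbf 1_I\sigma$ for all large~$t$.

By Theorem~\ref{th-circle}, $\rho_t\to\sigma$ weakly, hence uniformly on arcs. By~\eqref{eq-density}, the density of~$A(\mathbf 1_I\sigma,\rho_t)$ converges uniformly to~$2\sigma(I\cap D_m)$. This limit is bounded below by a positive constant for~$m$ within distance~$\pi/4$ of~$I$. By Duhamel's formula, the lower bound on~$\rho_t$ extends to this larger arc, with another~$\kappa$. After four such steps, $\rho_t\ge\kappa e^{-t}\sigma$ for all large~$t$.

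Let~$\delta\in(0,\frac12)$. Choose~$T$ such that~$A(\sigma,\rho_t)\ge(1-\delta)\sigma$ for~$t\ge T$, and~$\rho_T\ge\alpha_T\sigma$ with~$\alpha_T>0$. Let~$\dot\alpha=\alpha(1-2\delta-\alpha)$ with~$\alpha(T)=\alpha_T$. Then~$\mu=\rho-\alpha\sigma$ satisfies
\[
\partial_t\mu+\mu=A(\mu,\mu)+2\alpha\big[A(\sigma,\rho)-(1-\delta)\sigma\big],\qquad\mu_T\ge0.
\]
The last term is a nonnegative source, so Picard iteration and uniqueness give~$\mu_t\ge0$ for~$t\ge T$. Hence~$\|\rho_t-\sigma\|\le2(1-\alpha(t))$, which tends to~$4\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-generic}}

\begin{proof}[Proof of Theorem~\ref{th-generic}]
In the space of signed measures of mass zero, $f=\rho-\sigma$ solves
\[
\partial_tf=\cL f+A(f,f),\qquad\cL f=2A(\sigma,f)-f.
\]
By~\eqref{eq-density}, $\cL$ is the Fourier multiplier~$\lambda_k-1$. Let~$\Pi$ be the projection on the modes~$\pm1$. Its range is a real plane, on which~$\cL=\lambda_1-1>0$. On its kernel, $e^{t\cL}-e^{-t}\mathrm{Id}$ is the convolution with a function whose Fourier coefficients, for~$|k|\ge2$, satisfy
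\[
|e^{-t}(e^{\lambda_kt}-1)|\le\frac{|\lambda_k|}{\lambda_5}\,e^{-\omega t}.
\]
As~$(\lambda_k)$ is square summable, we get~$\|e^{t\cL}(1-\Pi)\|\le Ce^{-\omega t}$.

We follow the Lyapunov--Perron construction of the stable manifold (see for instance~\cite{Henry}). The bounded solutions with~$(1-\Pi)f_0=g$ are exactly the bounded solutions of
\begin{equation}\label{eq-LP}
f_t=e^{t\cL}g+\int_0^te^{(t-s)\cL}(1-\Pi)A(f_s,f_s)\,ds-\int_t^\infty e^{(t-s)\cL}\Pi A(f_s,f_s)\,ds.
\end{equation}
The integral terms define a bounded quadratic map, both for the norm~$\sup_t\|f_t\|$ and for the norm~$\sup_te^{\omega t}\|f_t\|$. The analytic implicit function theorem, applied in these two spaces, provides~$\delta>0$ and an analytic map~$\Psi$ with the following properties. A solution with~$\sup_t\|f_t\|\le\delta$ satisfies~$\Pi f_0=\Psi((1-\Pi)f_0)$. Conversely, if~$\|f_0\|\le\delta$ and this equation holds, then~$\|f_t\|\le C\|f_0\|e^{-\omega t}$.

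We must exclude solutions which leave a neighborhood of~$\sigma$ and come back to it later. Here we use the uniformity in Proposition~\ref{prop-zero}. Given~$\delta'>0$, there is~$T_0$ such that~$\|\Pi f_t\|\le\delta'$ for all~$t\ge T_0$ and all data in~$\cE$. If in addition~$\|f_T\|<\delta'$ for some~$T\ge T_0$, Duhamel's formula for~$(1-\Pi)f$ gives
\[
\|f_t\|\le C\delta'+C\sup_{T\le s\le t}\|f_s\|^2\qquad(t\ge T).
\]
We fix~$\delta'<\delta$ so small that, by continuity, this implies~$\sup_{t\ge T}\|f_t\|\le\delta$.

Let~$\rho_0\in\cE$ be nonsingular. By Lemma~\ref{lem-TV}, there is~$T\ge T_0$ such that~$\|f_T\|<\delta'$, and this remains true for data close to~$\rho_0$ in total variation. By the above, such a datum lies in~$\cE$ if and only if~$\Pi f_T=\Psi((1-\Pi)f_T)$, and in that case~$\|f_t\|=O(e^{-\omega t})$. Since~$f_T$ depends analytically on the datum, this proves~(i).

For~(ii), let~$Z$ be the set of~$s\in[0,1]$ such that~$(1-s)\mu+s\nu\in\cE$. It is closed and does not contain~$1$. By~(i), near each of its points it is the zero set of an analytic function of~$s$. Its set of accumulation points is therefore open and closed in~$[0,1]$, and does not contain~$1$. So this set is empty, and~$Z$ is finite.

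For~(iii), we know that~$\cB$ is open in total variation. Nonsingular measures are dense, so~$\cB$ is dense by~(ii). By Theorem~\ref{th-sphere} we may also take~$\mu$ and~$\nu$ absolutely continuous in~(ii). Hence the elements of~$\cB$ without atoms are dense for~$W_2$, and they are interior points of~$\cB$ for this distance.
\end{proof}

\begin{rem}
In contrast with the model of~\cite{FL}, the condition~$J(\rho_0)=0$ is neither necessary nor sufficient for convergence to~$\sigma$. Take~$g=2\varepsilon(\cos2\theta+\cos3\theta)\sigma$ with~$\varepsilon>0$ small. By~\eqref{eq-series} and~\eqref{eq-LP}, the first Fourier coefficient of~$\Psi(g)$ is
\[
-\frac{4\varepsilon^2}{5\pi(1+\lambda_1-\lambda_3)}+O(\varepsilon^3)\ne0.
\]
So~$\sigma+g+\Psi(g)$ lies in~$\cE$ and has nonzero mean. On the other hand, the proof above shows that a solution starting in~$\cE$ close enough to~$\sigma$ satisfies~$\sup_t\|f_t\|\le\delta$. So~$\sigma+g$, which has mean zero, lies in~$\cB$.
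\end{rem}

We end with a consequence in higher dimension.

\begin{cor}
On the flat torus~$(\Sp^1)^n$, consider~\eqref{eq-model} with a product of midpoint kernels. The data whose solution converges to a Dirac mass, at the rate~$e^{-t/4}$ in~$W_2$, form an open and dense set in total variation.
\end{cor}

\begin{proof}
Each marginal solves the equation on the circle, and the squared~$W_2$ distance to a Dirac mass is the sum of those of the marginals. The set in question thus consists of the data whose~$n$ marginals lie in~$\cB$, and it is open. Measures with nonsingular marginals are dense. On the segment joining such a measure to a Dirac mass, Theorem~\ref{th-generic}(ii) excludes only finitely many points.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} A. Bellachehab and J. Jakubowicz, \emph{Random pairwise gossip on $CAT(\kappa)$ metric spaces}, arXiv:1405.4190.

\bibitem{BK} E. Ben-Naim and P. L. Krapivsky, \emph{Alignment of rods and partition of integers}, Phys. Rev. E \textbf{73} (2006), 031109.

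\bibitem{BDG} E. Bertin, M. Droz and G. Gr\'egoire, \emph{Boltzmann and hydrodynamic description for self-propelled particles}, Phys. Rev. E \textbf{74} (2006), 022101.

\bibitem{CCDW} E. Carlen, M. C. Carvalho, P. Degond and B. Wennberg, \emph{A Boltzmann model for rod alignment and schooling fish}, Nonlinearity \textbf{28} (2015), 1783--1803.

\bibitem{CDW} E. Carlen, P. Degond and B. Wennberg, \emph{Kinetic limits for pair-interaction driven master equations and biological swarm models}, Math. Models Methods Appl. Sci. \textbf{23} (2013), 1339--1376.

\bibitem{DFR} P. Degond, A. Frouvelle and G. Raoul, \emph{Local stability of perfect alignment for a spatially homogeneous kinetic model}, J. Stat. Phys. \textbf{157} (2014), 84--112; arXiv:1403.5233.

\bibitem{FL} A. Frouvelle and J.-G. Liu, \emph{Dynamics in a kinetic model of oriented particles with phase transition}, SIAM J. Math. Anal. \textbf{44} (2012), 791--826.

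\bibitem{Henry} D. Henry, \emph{Geometric theory of semilinear parabolic equations}, Lecture Notes in Math. \textbf{840}, Springer, 1981.

\bibitem{HHG} W. M. Hirsch, H. Hanisch and J.-P. Gabriel, \emph{Differential equation models of some parasitic infections: methods for the study of asymptotic behavior}, Comm. Pure Appl. Math. \textbf{38} (1985), 733--753.

\bibitem{HKMS} S. Hittmeir, L. Kanzler, A. Manhart and C. Schmeiser, \emph{Kinetic modelling of colonies of myxobacteria}, Kinet. Relat. Models \textbf{14} (2021), 1--24.

\bibitem{Wild} E. Wild, \emph{On Boltzmann's equation in the kinetic theory of gases}, Proc. Cambridge Philos. Soc. \textbf{47} (1951), 602--609.

\end{thebibliography}

\end{document}
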